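\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}

\title{An energy identity bounds the Helmholtz resolvent\\ for most frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable trapped rays can make the outgoing Helmholtz solution operator exponentially
large along a sequence of real frequencies $k$. Lafontaine, Spence and Wunsch proved,
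using the theory of resonances, that in dimension $n$ its norm is nevertheless
$O(k^{5n/2+\varepsilon})$ off a set of arbitrarily small measure.

We give a short proof of their theorem, both for Dirichlet obstacles and for general
black-box scatterers. We add a small damping term, bound the damped resolvent in mean
square by the energy identity, and remove the damping wherever the damped resolvent is
small. No estimate in the lower half-plane is needed.

The argument gives the stronger bound $O(k^{n-1}\log^2k)$. For Dirichlet obstacles it
requires no regularity of the boundary, and the constant does not depend on the obstacle.

\medskip
\noindent\textbf{Keywords.} Helmholtz equation, high frequency, trapping, resolvent,
black-box scattering, weak-type estimate.
\end{abstract}

\section{Introduction}

\subsection{Motivation: how often is the solution operator large?}\label{sec:motivation}

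The size of the Helmholtz solution operator at high frequency is governed by the rays
that the scatterer traps. Our results hold for all the black-box scatterers of
Sj\"ostrand--Zworski \cite{SZ} (see \S\ref{sec:bb}), but we describe them first for the
exterior Dirichlet problem. Let $\cO_+\subset\R^n$, $n\geq2$, be a connected open set with
bounded complement. For $k>0$ and $f\in L^2(\cO_+)$ of bounded support, let $u=R(k)f$ be the
outgoing solution of
\[
\Delta u+k^2u=-f\ \text{ in }\cO_+,\qquad u=0\ \text{ on }\partial\cO_+ .
\]
Equivalently, let $P=-\Delta$ with domain $\{v\in H^1_0(\cO_+):\Delta v\in L^2(\cO_+)\}$.
Then, for every \emph{cut-off} $\chi$, by which we mean a bounded measurable function of
bounded support,
\begin{equation}\label{eq:lap}
\chi R(k)\chi=\lim_{y\downarrow0}\,\chi(P-k^2-\ri y)^{-1}\chi .
\end{equation}

For a smooth nontrapping obstacle, the $L^2\to L^2$ norm of this operator is $O(k^{-1})$;
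see \cite[\S1.1]{LSW} for the history. For any smooth obstacle it is $O(\re^{\alpha k})$
for some $\alpha>0$, by a theorem of Burq \cite{Burq}, and an elliptical cavity produces
exponential growth along a sequence of frequencies \cite{BCGLL}. For rough obstacles the
growth along a sequence can be arbitrarily fast \cite{CS1}.

Lafontaine, Spence and Wunsch showed that such frequencies are rare. By
\cite[Theorem~1.1]{LSW}, if $\partial\cO_+$ is Lipschitz and $k_0,\delta,\varepsilon>0$,
then there are $C>0$ and a set $J$ of Lebesgue measure $|J|\leq\delta$ such that
\begin{equation}\label{eq:LSW}
\|\chi R(k)\chi\|_{L^2\to L^2}\leq Ck^{5n/2+\varepsilon}
\quad\text{for all }k\in[k_0,\infty)\setminus J .
\end{equation}
The black-box version is \cite[Theorem~3.3]{LSW}. Their proof rests on a polynomial bound
for the number of resonances \cite{SZ,Vodev}, and on two results of Tang--Zworski
\cite{TZ1,TZ2}: an exponential bound for the continued resolvent away from resonances, and
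the semiclassical maximum principle. The purpose of this paper is to prove \eqref{eq:LSW}
without any of these three tools.

\subsection{Statement of the main result (for Dirichlet obstacles)}

\begin{theorem}[Resolvent bound off a set of small measure]\label{thm:main}
Let $\cO_+$ and $R(k)$ be as in \S\ref{sec:motivation}, and let $k_0,\delta>0$. There is a
set $J\subset[k_0,\infty)$ with $|J|\leq\delta$ such that, for every cut-off $\chi$,
\begin{equation}\label{eq:main}
\|\chi R(k)\chi\|_{L^2(\cO_+)\to L^2(\cO_+)}\leq Ck^{n-1}\log^2(2+k)
\quad\text{for all }k\in[k_0,\infty)\setminus J,
\end{equation}
where $C$ depends only on $k_0$, $\delta$, $n$ and $\chi$.
\end{theorem}

Since $n-1<5n/2$, this contains \eqref{eq:LSW}. Several comments are in order.

\begin{enumerate}
\item Theorem \ref{thm:bb} below is the black-box version. It implies
\cite[Theorem~3.3]{LSW}, and also the refinements in \cite[Corollaries~3.6--3.8]{LSW}.

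\item The proof has two ingredients, both proved in \S\ref{sec:proofs}. The first says
that a self-adjoint resolvent, placed between Hilbert--Schmidt operators $B$ and $B^*$, has
norm greater than $t$ on a set of energies of measure at most $4\pi\|B\|_\HS^2/t$
(Lemma~\ref{lem:weak}). The second says that a cut-off, restricted to frequencies
comparable to $K$, has squared Hilbert--Schmidt norm $O(K^n)$ (Lemma~\ref{lem:weyl}).

\item Estimates of the first kind are not new. The scalar case goes back to Boole
\cite{Boole}. The closest work in method is that of Aizenman, Elgart, Naboko, Schenker and
Stolz \cite{AENSS} on Anderson localisation. Following earlier work of Naboko, they prove a
more general form of Lemma~\ref{lem:weak} by means of the vector-valued Hilbert transform.
They also explain \cite[\S1.3]{AENSS} how it gives finite fractional moments, over bounded
energy intervals, for cut-off resolvents of Schr\"odinger operators. Our direct proof of
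Lemma~\ref{lem:weak} uses two classical ideas: comparison with a dissipative perturbation,
which is implicit in trace-class scattering theory (see \cite{deB} and
\cite[Chapter~6]{Yafaev}), and Kato's use of Plancherel's theorem for smooth perturbations
\cite{Kato}. Our contribution is the observation that this lemma and a local Weyl bound
suffice for the theorem of \cite{LSW}, and lower its exponent.

\item The strongest earlier general bound for Dirichlet obstacles that we know is due to
Chandler-Wilde and Sadeghi, who refine \eqref{eq:LSW} to $Ck^{2n+\varepsilon}$ for arbitrary
compact obstacles. This is stated in \cite[\S2.1]{CS2}, with the proof deferred to a
companion paper that we have not seen. They also note that, on a \emph{bounded} domain,
Weyl's law gives the bound $O(k^{n-1}\log^2k)$ off a set of small measure.
Theorem~\ref{thm:main} shows that exterior problems obey the same bound.

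\item In the black-box class the power of $k$ that we obtain cannot be lowered
(Remark~\ref{rem:sharp}). We make no such claim for Dirichlet obstacles with connected
exterior. Also, the proof in \cite{LSW} places $J$ near the real parts of resonances,
whereas ours controls only the measure of $J$.
\end{enumerate}

\subsection{Applications to numerical analysis}

In \cite[\S1.3]{LSW}, the bound \eqref{eq:LSW} is used to show that the $hp$-finite-element
and $hp$-boundary-element methods are quasioptimal for most frequencies, whatever the
trapping. Theorem~\ref{thm:main} can replace \eqref{eq:LSW} there, so those results no
longer depend on estimates for resonances. Where the exponent matters, it improves. For
example, inserting \eqref{eq:main} into \cite[Theorem~2.3]{CS2} lowers the bound, valid for
most $k$, on the inverse of the first-kind integral operator studied there from
$O(k^{2n+2+\varepsilon})$ to $O(k^{n+1}\log^2k)$.

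\section{The black-box setting}\label{sec:bb}

Throughout, Hilbert spaces are separable, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and
$B_L:=\{x\in\R^n:|x|<L\}$. A reader interested only in Theorem~\ref{thm:main} can go
directly to \S\ref{sec:proofs}.

\subsection{Abstract assumptions}\label{sec:assumptions}

We follow \cite{SZ} and \cite[Chapter~4]{DZ}. Let
\[
\cH=\cH_{R_0}\oplus L^2(\R^n\setminus B_{R_0}),
\]
and let $P$ be self-adjoint on $\cH$ with domain $\cD$. A bounded function that is constant
on $B_{R_0}$ acts on $\cH$ by multiplication, and in this setting cut-offs are required to
be of that form. For $L\geq R_0$, let $\one_L$ be multiplication by the indicator function
of $B_L$. The black-box assumptions are:
\begin{itemize}
\item[(a)] if $u\in\cD$, then on $\{|x|>R_0\}$ we have $u\in H^2$ and $Pu=-\Delta u$;
\item[(b)] every $v\in H^2(\R^n)$ that vanishes near $\overline{B_{R_0}}$ belongs to $\cD$;
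\item[(c)] $\one_{R_0}(P+\ri)^{-1}$ is compact.
\end{itemize}
Let $R(k):=(P-k^2)^{-1}$ for $\operatorname{Im}k>0$. On the real axis, $\chi R(k)\chi$ is
defined by meromorphic continuation; see \cite{SZ}, \cite[\S4.2]{DZ}. We use only the
following consequence of this definition: \eqref{eq:lap} holds, in norm, for all $k>0$
outside a countable set of poles that does not depend on $\chi$.

Let $\T$ be a flat torus containing a copy of $B_{R_1}$, for some $R_1>R_0$. The
\emph{reference operator} on $\cH^\#:=\cH_{R_0}\oplus L^2(\T\setminus B_{R_0})$ is
\[
P^\#w:=P(\theta w)-\Delta\big((1-\theta)w\big),\qquad
\cD^\#:=\{w:\theta w\in\cD,\ (1-\theta)w\in H^2(\T)\},
\]
where $\theta\in C_c^\infty(B_{R_1})$ equals $1$ near $\overline{B_{R_0}}$. This operator
does not depend on $\theta$, and is self-adjoint with compact resolvent \cite[\S4.3]{DZ}.
Let $N(P^\#,I)$ be the number of its eigenvalues in $I$, with multiplicity. We assume that,
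for some $n^\#\geq n$,
\begin{equation}\label{eq:count}
N\big(P^\#,[0,\lambda]\big)=O\big(\lambda^{n^\#/2}\big)\quad\text{as }\lambda\to\infty .
\end{equation}
All of these assumptions are made in \cite[\S2.1]{LSW}.

Fix $\psi\in C_c^\infty(B_{R_1};[0,1])$ equal to $1$ near $\overline{B_{R_0}}$. Then, for
every $u\in\cD$,
\begin{equation}\label{eq:comm}
\psi u\in\cD^\#\quad\text{and}\quad P^\#(\psi u)=\psi Pu-[\Delta,\psi]u .
\end{equation}
Indeed, $v:=(1-\psi)u$ lies in $\cD$ by (a) and (b). For $w\in\cD$, (a) gives
$\langle Pv,w\rangle=\langle v,Pw\rangle=\langle-\Delta v,w\rangle$, so $Pv=-\Delta v$.
Hence $\psi u\in\cD$ and $P(\psi u)=Pu+\Delta v=\psi Pu-[\Delta,\psi]u$. Now take
$\theta=1$ on $\operatorname{supp}\psi$.

\subsection{Scattering problems covered}

The operator $P$ of \S\ref{sec:motivation} satisfies (a)--(c) as soon as $B_{R_0}$ contains
the obstacle, by interior regularity and the compactness of
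$H^1_0(\cO_+)\to L^2(\cO_+\cap B_{R_0})$. It has no poles in $(0,\infty)$, by Rellich's
uniqueness theorem. Other examples, with $n^\#=n$, include Neumann obstacles, penetrable
obstacles, and compactly supported potentials and metric perturbations; see
\cite[\S4.1]{DZ} and \cite[\S2.2]{LSW}.

\section{Resolvent bounds for most frequencies (including the proof of
Theorem~\ref{thm:main})}\label{sec:proofs}

We first prove the two ingredients, and then combine them.

\begin{lemma}[Weak-type bound]\label{lem:weak}
Let $\cV$ and $\cH$ be Hilbert spaces, let $T$ be a bounded self-adjoint operator on $\cV$,
and let $B:\cV\to\cH$ be Hilbert--Schmidt. Then, for all $y,t>0$,
\[
\big|\big\{\lambda\in\R:\|B(T-\lambda-\ri y)^{-1}B^*\|>t\big\}\big|
\leq\frac{4\pi}{t}\|B\|_\HS^2 .
\]
\end{lemma}

\begin{proof}
Introduce the damped operator $A:=T-\ri t^{-1}B^*B$. For $f\in\cV$, the function
$v(s):=\re^{-\ri sA}f$ satisfies the energy identity
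\[
\frac{\rd}{\rd s}\|v(s)\|^2=-\frac2t\|Bv(s)\|^2 .
\]
Hence $\|v(s)\|\leq\|f\|$ for $s\geq0$, and
$\int_0^\infty\|Bv(s)\|^2\,\rd s\leq t\|f\|^2/2$. Write $z=\lambda+\ri y$. By the first of
these bounds, $A-z$ is invertible, with
$(A-z)^{-1}f=\ri\int_0^\infty\re^{\ri sz}v(s)\,\rd s$. By the second and Plancherel's
theorem,
\[
\int_\R\|B(A-z)^{-1}f\|^2\,\rd\lambda
=2\pi\int_0^\infty\re^{-2sy}\|Bv(s)\|^2\,\rd s\leq\pi t\|f\|^2 .
\]
Set $G(\lambda):=B(A-z)^{-1}B^*$ and $F(\lambda):=B(T-z)^{-1}B^*$. Taking $f=B^*e_j$ and
summing over an orthonormal basis $(e_j)$ of $\cH$ gives
\[
\int_\R\|G(\lambda)\|^2\,\rd\lambda\leq\int_\R\|G(\lambda)\|_\HS^2\,\rd\lambda
\leq\pi t\|B\|_\HS^2 .
\]
By Chebyshev's inequality, $\|G(\lambda)\|\leq t/2$ off a set of measure at most
$4\pi\|B\|_\HS^2/t$. The resolvent identity gives $F=G-\ri t^{-1}GF$. Therefore, wherever
$\|G\|\leq t/2$, we have $\|F\|\leq t/2+\|F\|/2$, that is, $\|F\|\leq t$.
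\end{proof}

For $K>0$, let $E_K$ be the spectral projection of $P$ for the interval $[K^2/2,\,5K^2]$.
From now on
\begin{equation}\label{eq:T}
\cV:=\operatorname{Ran}E_K,\qquad T:=P|_{\cV},
\end{equation}
so that $T$ is bounded and self-adjoint, with spectrum in that interval. For the Dirichlet
problem, $\cH=L^2(\cO_+)$ and $\one_L$ is multiplication by the indicator function of
$B_L$, for any $L>0$.

\begin{lemma}[Local Weyl bound]\label{lem:weyl}\leavevmode
\begin{itemize}
\item[(i)] If $P$ is the Dirichlet Laplacian of \S\ref{sec:motivation}, then
$\|\one_LE_K\|_\HS^2\leq\re^{10}|B_L|\,K^n$ for all $K,L>0$.
\item[(ii)] If $P$ is as in \S\ref{sec:assumptions}, $L\geq R_0$ and $k_0>0$, then there is
$M_L>0$ such that
\begin{equation}\label{eq:weyl}
\|\one_LE_K\|_\HS^2\leq M_LK^{n^\#}\quad\text{for all }K\geq k_0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Part (i)]
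The Dirichlet heat kernel of any open set lies between $0$ and the free heat kernel
$(4\pi s)^{-n/2}\re^{-|x-x'|^2/4s}$ \cite[\S2.1]{Davies}. Squaring and integrating gives
$\|\one_L\re^{-sP}\|_\HS^2\leq|B_L|(8\pi s)^{-n/2}$. Take $s=K^{-2}$ and use
$\one_LE_K=(\one_L\re^{-sP})(\re^{sP}E_K)$, where $\|\re^{sP}E_K\|\leq\re^5$.
\end{proof}

\begin{proof}[Proof of Part (ii)]
We estimate $\one_L(1-\psi)E_K$ and $\psi E_K$ separately, with $\psi$ as in
\eqref{eq:comm}. Constants implied by $\lesssim$ are independent of $K\geq k_0$.

\emph{Away from the black box.} Let $S:=\operatorname{supp}(1-\psi)$,
$d:=\operatorname{dist}(S,B_{R_0})>0$ and $r:=dk_0/K\leq d$. We use the familiar device of
harmonic extension in an extra variable (see, e.g., \cite{Lin}). For $u\in\cV$, put
$U(s):=\re^{s\sqrt T}u$. Then $U''=PU$, so by (a) and Weyl's lemma $U(s,x)$ is harmonic on
$\R\times\{|x|>R_0\}$. Also $\|U(s)\|\leq\re^{3dk_0}\|u\|$ for $|s|\leq r$. For $x\in S$,
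the mean-value estimates on the ball of radius $r$ about $(0,x)$ in $\R^{n+1}$ give
\[
|u(x)|^2+r^2|\nabla u(x)|^2\leq C_n\,r^{-n-1}\int_{-r}^r\|U(s)\|^2\,\rd s
\lesssim K^n\|u\|^2 .
\]
This bounds the norms of the linear functionals $u\mapsto u(x)$ and
$u\mapsto\partial_lu(x)$ on $\cV$. Hence, by Parseval's identity, an orthonormal basis
$(u_m)$ of $\cV$ satisfies $\sum_m|u_m(x)|^2\lesssim K^n$ and
$\sum_m|\nabla u_m(x)|^2\lesssim K^{n+2}$, uniformly for $x\in S$. The coefficients of
$[\Delta,\psi]=2\nabla\psi\cdot\nabla+\Delta\psi$ have compact support in $S$, so
integration in $x$ yields
\begin{equation}\label{eq:outside}
\|\one_L(1-\psi)E_K\|_\HS^2\lesssim K^n,\qquad
\|[\Delta,\psi]E_K\|_\HS^2\lesssim K^{n+2}.
\end{equation}

\emph{Near the black box.} Define $X,Y:\cV\to\cH^\#$ by $Xu:=\psi u$ and
$Yu:=[\Delta,\psi]u$. Then \eqref{eq:comm} reads $XT-P^\#X=Y$. Let $(\phi_j)$ be an
orthonormal basis of $\cH^\#$ with $P^\#\phi_j=\mu_j\phi_j$. Pairing with $\phi_j$ gives
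\[
(T-\mu_j)X^*\phi_j=Y^*\phi_j .
\]
If $\mu_j\notin[0,6K^2]$, then $\mu_j$ is at distance at least $K^2/2$ from the spectrum of
$T$, and so $\|X^*\phi_j\|\leq2K^{-2}\|Y^*\phi_j\|$. For the other $j$ we use
$\|X^*\phi_j\|\leq1$. By \eqref{eq:count} and \eqref{eq:outside},
\[
\|\psi E_K\|_\HS^2=\sum_j\|X^*\phi_j\|^2
\leq N\big(P^\#,[0,6K^2]\big)+4K^{-4}\|Y\|_\HS^2\lesssim K^{n^\#}+K^{n-2}.
\]
Since $n^\#\geq n$, this and the first bound in \eqref{eq:outside} prove \eqref{eq:weyl}.
\end{proof}

\begin{theorem}[Black-box version of Theorem~\ref{thm:main}]\label{thm:bb}
Let $P$ be as in \S\ref{sec:assumptions}, and let $k_0,\delta>0$. There is a set
$J\subset[k_0,\infty)$ with $|J|\leq\delta$ such that, for every cut-off $\chi$,
\begin{equation}\label{eq:bb}
\|\chi R(k)\chi\|_{\cH\to\cH}\leq Ck^{n^\#-1}\log^2(2+k)
\quad\text{for all }k\in[k_0,\infty)\setminus J,
\end{equation}
where $C$ depends only on $k_0$, $\delta$, $P$ and $\chi$.
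\end{theorem}

\begin{proof}
Fix $L\geq R_0$, $K\geq k_0$ and $t>0$. Let $T$ be as in \eqref{eq:T} and let
$B:=\one_L|_{\cV}$, so that $B^*=E_K\one_L$ and, by \eqref{eq:weyl},
$\|B\|_\HS^2\leq M_LK^{n^\#}$. For $z=\lambda+\ri y$ with $\lambda\in[K^2,4K^2]$ and $y>0$,
\[
\one_L(P-z)^{-1}\one_L=B(T-z)^{-1}B^*+\one_L(P-z)^{-1}(I-E_K)\one_L ,
\]
and the last term has norm at most $2K^{-2}$ by the spectral theorem. By
Lemma~\ref{lem:weak}, the set
\[
\Lambda_y:=\big\{\lambda\in[K^2,4K^2]:\|\one_L(P-\lambda-\ri y)^{-1}\one_L\|>t+2K^{-2}\big\}
\]
has measure at most $4\pi M_LK^{n^\#}/t$, for every $y>0$. If $k\in[K,2K]$ is not a pole
and $\|\one_LR(k)\one_L\|>t+2K^{-2}$, then \eqref{eq:lap} shows that $k^2\in\Lambda_y$ for
all small $y$. Since $\rd k\leq\rd\lambda/(2K)$ for $\lambda=k^2$, Fatou's lemma gives
\begin{equation}\label{eq:dist}
\big|\big\{k\in[K,2K]:\|\one_LR(k)\one_L\|>t+2K^{-2}\big\}\big|
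\leq\frac{2\pi M_LK^{n^\#-1}}{t}.
\end{equation}

For integers $j\geq0$ and positive integers $L\geq R_0$, let $J_{j,L}$ be the set in
\eqref{eq:dist} with
\[
K=2^jk_0,\qquad t=4\pi\delta^{-1}2^LM_L\,(j+1)^2K^{n^\#-1}.
\]
Let $J$ be the union of all these sets and of the poles in $[k_0,\infty)$. Then
\[
|J|\leq\sum_{L\geq1}\sum_{j\geq0}\frac{\delta\,2^{-L}}{2(j+1)^2}\leq\delta .
\]
Given $k\in[k_0,\infty)\setminus J$, choose $j$ with $2^jk_0\leq k<2^{j+1}k_0$. Since
$k\notin J_{j,L}$,
\begin{equation}\label{eq:explicit}
\|\one_LR(k)\one_L\|\leq
4\pi\delta^{-1}2^LM_L\big(1+\log_2(k/k_0)\big)^2k^{n^\#-1}+2k_0^{-2}.
\end{equation}
Finally, $\|\chi R(k)\chi\|\leq\|\chi\|_\infty^2\|\one_LR(k)\one_L\|$ once $B_L$ contains
$\operatorname{supp}\chi$, and \eqref{eq:bb} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The preceding proof used only the self-adjointness of $P$, \eqref{eq:lap} and
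\eqref{eq:weyl}. By Lemma~\ref{lem:weyl}(i), it applies with $n^\#=n$,
$M_L=\re^{10}|B_L|$, and $L$ running over all positive integers. The right-hand side of
\eqref{eq:explicit} is then independent of $\cO_+$.
\end{proof}

\begin{remark}[The power in Theorem~\ref{thm:bb} is optimal]\label{rem:sharp}
Given $n^\#\geq n$, put $k_j:=j^{1/n^\#}$ for $j\geq1$. Let
$P:=\operatorname{diag}(k_j^2)\oplus(-\Delta)$ on $\ell^2\oplus L^2(\R^n)$, with $\ell^2$
counted as part of $\cH_{R_0}$. The assumptions of \S\ref{sec:assumptions} hold. Fix any
$C>0$. For large $j$ and $k_j<k<k_j+(3Cj)^{-1}$,
\[
\|\one_{R_0}R(k)\one_{R_0}\|\geq\frac1{k^2-k_j^2}>\frac{3Cj}{2k}>Ck^{n^\#-1}.
\]
These intervals are disjoint for large $j$, and their lengths have infinite sum. Thus
\eqref{eq:bb} becomes false if the logarithmic factor is deleted, even when $J$ is only
required to have finite measure.
\end{remark}

\end{document}
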